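\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\defn}[1]{\emph{\boldmath\textbf{#1}}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\bs}{bs}

\title{Tight Bounds for Parallel OR Under Write Contention}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time needed to compute the OR of $n$ bits, or to elect a leader among the bits that are set, on a parallel machine where simultaneous writes to a cell are queued. This is the CRQW PRAM of Gibbons, Matias, and Ramachandran. Since the 1990s, the deterministic complexity has been known only to lie between $\Omega(\log n/\log\log n)$ and $O(\log n)$, and the randomized upper bound of $O(\log n/\log\log n)$ has been far above the known lower bounds.

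We close both gaps: the deterministic complexity is $\Theta(\log n)$, and the randomized complexity is $\Theta(\log n/\log\log n)$. The lower bounds allow any number of processors and cells of any size, and they extend to every Boolean function, with $n$ replaced by its block sensitivity. For parity, we show that randomized algorithms also need $\Omega(\log n)$ time.

Our main tool is a lower bound for algorithms that keep contention low only \emph{with good probability}, a setting that the polynomial method does not cover. It also shows that massively parallel algorithms for OR and connectivity with capacity $s$ per machine need $\Omega(\log_s n)$ rounds, even if they may exceed that capacity with constant probability.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\defn{Write contention} is the delay that arises when several processors update one memory cell together and are served in turn. Its effect is visible already in the simplest parallel task, computing the OR of $n$ bits. If simultaneous writes are free, one step suffices. If they are forbidden, then $\Theta(\log n)$ steps are needed, by a theorem of Cook, Dwork, and Reischuk~\cite{CDR86}, and randomization does not help~\cite{DKR94}.

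Gibbons, Matias, and Ramachandran~\cite{GMR98} introduced the queued models that lie between these extremes. In their \emph{concurrent-read queue-write} (CRQW) PRAM, a step in which $k$ processors write to one cell takes time $k$. OR and leader election were among the first problems they studied. They proved a deterministic lower bound of $\Omega(\log n/\log\log n)$, which is below the $O(\log n)$ time of a binary tree, and gave a randomized algorithm with time $O(\log n/\log\log n)$. MacKenzie and Ramachandran~\cite{MR98} later proved a randomized lower bound of $\Omega(\log^* n)$ when reads are queued as well. To our knowledge, neither gap has been narrowed since.

The difficulty is that contention depends on the input and on the coins. The classical lower bounds need a bound on the number of writers that holds in \emph{every} run. A randomized algorithm provides no such bound: once its coins are fixed, there may be inputs on which almost all processors write to one cell.

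In this work, we close both gaps. We start from an idea in the recent lower bound of Bender et al.~\cite{BBF26} for concurrent registers: processes that have not yet heard of one another act independently, so a sudden rise in their tendency to write makes many of them write together. That argument concerns the first write of an execution, and its bound weakens as the memory grows. We develop a version that applies to every cell in every round, with no dependence on the size of the memory.

\subsection{Overview of Our Model}

We prove the lower bounds in a general synchronous model, defined in Section~\ref{sec:model}. Processors and cells are both \emph{nodes} with unrestricted states. In each round, a node may pull the states of other nodes and push its own state to other nodes.

\paragraph{Modeling contention.}
The \emph{load} of a round is the largest number of nodes that any one node hears from. Nothing else is charged. In particular, any number of nodes may pull from the same node.

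\paragraph{Modeling randomness.}
All nodes share their coins. We only require that, on each fixed input, the run has low load and the correct output with probability at least $3/4$. A run that exceeds the load bound counts as a failure.

\paragraph{Comparison to other models.}
The model includes the CRQW PRAM, the QRQW PRAM (where reads are also queued), and the massively parallel computation (MPC) model. The polynomial method gives lower bounds for randomized algorithms in such models~\cite{DKR94,RVW18,CMT20}, provided that the load bound holds for every choice of coins. Algorithms that balance their load by hashing or sampling generally do not have this property.

\subsection{Our Results}

We write $\bs(f)$ for the block sensitivity of a total Boolean function $f$. OR and parity on $n$ bits have block sensitivity $n$. Logarithms are base two. Our main technical result is the following.

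\begin{theorem}
\label{thm:main}
Let $R,\kappa\ge1$ be integers, and let $f$ be a nonconstant Boolean function. Suppose that on every input, with probability at least $3/4$, a randomized $R$-round protocol has load at most $\kappa$ in all rounds and outputs the value of $f$. Then
\[
R+1\ \ge\ \frac{\log \bs(f)}{6\,(21+2\log\kappa)}.
\]
\end{theorem}

This determines the randomized complexity of OR. It also covers \defn{leader election}, which asks for the index of a bit that is set, or for $0$ if there is none.

\begin{theorem}
\label{thm:rand}
A randomized CRQW algorithm that computes $f$ with error probability at most $1/3$ needs expected time $\Omega(\log b/\log\log b)$ on some input, where $b=\bs(f)$. In particular, the randomized complexity of OR and of leader election is $\Theta(\log n/\log\log n)$.
\end{theorem}

Next, we show that deterministic algorithms gain nothing asymptotically from queued writes over exclusive writes.

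\begin{theorem}
\label{thm:det}
A deterministic CRQW algorithm that computes $f$ needs time $\Omega(\log\bs(f))$ on some input. In particular, the deterministic complexity of OR and of leader election is $\Theta(\log n)$, on both the CRQW and the QRQW PRAM.
\end{theorem}

With unlimited processors, every $f$ has a nonuniform exclusive-write algorithm with time $O(1+\log\bs(f))$~\cite{Nis91}. So Theorem~\ref{thm:det} is tight for every $f$, and the factor $\Theta(\log\log n)$ that randomization saves for OR is the most it can save for any Boolean function on $n$ bits. For parity it saves nothing.

\begin{theorem}
\label{thm:parity}
A randomized CRQW algorithm that computes the parity of $n$ bits with error probability at most $1/3$ needs expected time $\Omega(\log n)$ on some input.
\end{theorem}

Table~\ref{tab:results} compares these bounds with earlier ones. Section~\ref{sec:applications} gives consequences for MPC.

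\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|l}
Problem & Earlier lower bound & Upper bound & New lower bound\\\hline
OR, deterministic & $\Omega(\frac{\log n}{\log\log n})$ \cite{GMR98} & $O(\log n)$ & $\Omega(\log n)$\\[2pt]
OR, randomized & $\Omega(\log^* n)$ \cite{MR98} & $O(\frac{\log n}{\log\log n})$ \cite{GMR98} & $\Omega(\frac{\log n}{\log\log n})$\\[2pt]
Parity, randomized & $\Omega(\frac{\log n}{\log\log n})$ \cite{MR98} & $O(\log n)$ & $\Omega(\log n)$
\end{tabular}
\caption{Time on the CRQW PRAM. The earlier lower bounds are the best ones known to us; those of \cite{MR98} are stated for models that also charge for concurrent reads.}
\label{tab:results}
\end{table}

\section{The Push--Pull Model}
\label{sec:model}

\paragraph{The CRQW PRAM.}
The machine proceeds in synchronous steps. In a step, each processor reads a set of cells, computes, and then writes to a set of cells. If several processors write to a cell, an arbitrary one succeeds. The \defn{cost} of the step is the maximum of $1$, the number of operations of any one processor, and the number of writers of any one cell. The \defn{time} of a run is the total cost of its steps until all processors have halted. Each input bit starts in its own cell, and the output is left in a designated cell.

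Our lower bounds do not charge for local computation. They also apply to the QRQW PRAM, whose costs are at least as high.

\paragraph{Protocols.}
A deterministic \defn{protocol} on inputs $x\in\{0,1\}^n$ has a countable set of \defn{nodes}. The initial state of each node depends on at most one input bit. In each round, every node $v$ does the following, where all states are those at the start of the round.
\begin{itemize}
\item It \defn{pushes} its state to a set of nodes that is determined by that state.
\item It \defn{pulls} the states of a finite sequence of nodes. Whether to continue, and which node to pull next, is determined by its own state and the states it has pulled so far.
\item It computes its new state from its old state, the pulled states, and the identities and states of the nodes that push to it.
\end{itemize}
We write $\sigma_t(v,x)$ for the state of $v$ after $t$ rounds on input $x$. The output of an $R$-round protocol is a function of the state of a designated node after round $R$. A \defn{randomized protocol} is a distribution over deterministic $R$-round protocols, and we call the random choice its \defn{coins}.

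\begin{definition}[Load]
The \defn{sources} of $v$ in round $t$ are the nodes that $v$ pulls and the nodes that push to $v$ in that round. The \defn{load} $\ell_t(x)$ is the supremum, over all nodes, of the number of sources in round $t$ on input $x$.
\end{definition}

\paragraph{Sensitivity.}
A function $g$ on $\{0,1\}^n$, with any range, is \defn{sensitive} at $x$ to a set of positions if flipping them all changes $g(x)$. Its \defn{block sensitivity} $\bs(g)$ is the largest number of disjoint sets to which it is sensitive at one input.

\paragraph{Random flips.}
Let $W_m\in\{0,1\}^n$ be the XOR of $m$ independent, uniformly random unit vectors. The XOR of independent copies of $W_m$ and $W_{m'}$ is distributed as $W_{m+m'}$. Random flips are always independent of the coins.

\section{Technical Overview}
\label{sec:overview}

\subsection{The Randomized Lower Bound}

\paragraph{The starting point.}
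Bender et al.~\cite[Section~7]{BBF26} consider processes that start together and share $M$ cells. Before the first write, each behaves as if it were alone, so they can be analyzed in a \emph{decoupled game} of independent solo runs. Suppose that the expected number of processes that have written jumps from below $1/2$ to well above $ML$ in one step. Then with constant probability over $ML$ writes arrive together, and some cell gets a queue longer than $L$. Hence, if queues are short, this expectation grows by a factor of only $O(ML)$ per step.

\paragraph{Decoupling pieces of the input.}
On a PRAM, processors communicate from the first step, so their runs are not independent. We decouple pieces of the \emph{input} instead. Fix the coins and an input $x$. Suppose that before round $t$, it takes about $S$ random flips to change the state of any given node. Suppose also that far fewer flips, say $m$, are likely to make some new node push to $v$ in round $t$.

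Now apply many independent batches of $m$ flips, with far fewer than $S$ flips in total. Many batches create a pusher. Each of these pushers is unlikely to notice the other batches, so it behaves as if its own batch were the only one. They therefore all push to $v$ together. If the load is usually at most $\kappa$ on such inputs, it follows that $S$ shrinks by a factor of at most $\kappa^{O(1)}$ per round. To compute OR, it must shrink from $n$ to a constant.

\paragraph{Moving the base input.}
This argument needs the induction hypothesis at $x$ \emph{with one batch applied}, since that is the input on which the pusher acts. The batches that create pushers may be rare, and could be exactly those for which the hypothesis fails. A constant bound on the probability of overflow does not by itself exclude this.

We therefore state the hypothesis in terms of the \emph{risk} of $x$ in round $j$: the probability that round $j$ overflows after about $N_j$ further random flips, where $N_1\gg N_2\gg\cdots$. By symmetry among the flips, a batch of size $m$ changes this risk by only $O(m/N_j)$ in mean square. So the probability that a batch breaks the hypothesis is proportional to $m$, and it is much smaller than the probability of creating a pusher.

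\paragraph{Choosing the scales.}
For fixed coins, the protocol may overflow at many of the scales $N=1,2,4,\ldots$. But for a suitable choice of coins a constant fraction of the scales is safe, and a round can pass only $O(1+\log\kappa)$ safe scales.

\subsection{The Deterministic Lower Bound}

The worst-case loads $\kappa_1,\kappa_2,\ldots$ of a deterministic algorithm for OR must sum to $\Omega(\log n)$. But different rounds may attain their worst case on different inputs, and this is why the earlier bound loses a factor of $\log\log n$. We fix a few variables to zero so that no $\kappa_t$ can be lowered by fixing a few more. Each round then has many disjoint ways of reaching its worst case. Choosing one at random for each round gives a single input that is bad for all of them.

\section{Basic Properties of the Model}
\label{sec:basic}

\begin{lemma}[Simulation]
\label{lem:simulation}
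For every integer $T\ge1$, a CRQW algorithm yields a $2T$-round protocol with the following properties, for every input and every choice of coins. The loads of rounds $2i-1$ and $2i$ are at most the cost of step $i$, and are zero if the algorithm has already halted. If the algorithm takes time at most $T$, then the protocol has the same output.
\end{lemma}

\begin{proof}
Use a node for each processor and each cell, and resolve simultaneous writes in favor of the lowest-numbered processor. In round $2i-1$, the processors pull the cells that they read in step $i$. In round $2i$, they push to the cells that they write. The bounds on the load follow from the definition of cost. A run with time at most $T$ has at most $T$ steps.
\end{proof}

The next reduction is due to Nisan~\cite{Nis91}.

\begin{lemma}[Restriction]
\label{lem:restriction}
Let $x$ be an input and let $B_1,\ldots,B_b$ be disjoint sets of positions. For $y\in\{0,1\}^b$, run a given protocol on the input obtained from $x$ by flipping every $B_i$ with $y_i=1$. The result is a protocol on the input $y$.
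\end{lemma}

\begin{proof}
Each original input bit depends on at most one bit of $y$, and hence so does each initial state.
\end{proof}

To prove a lower bound in terms of $\bs(f)$, we may therefore assume that $f$ has $n=\bs(f)$ variables and is sensitive to each of them at the all-zero input $\mathbf 0$.

Finally, we show that an average over many random flips is hardly affected by a few more. The variance bound in the proof is a standard fact about symmetric functions of independent variables (see, e.g.,~\cite{ES81}).

\begin{lemma}[Smoothing]
\label{lem:smoothing}
Let $g:\{0,1\}^n\to[0,1]$, let $N\ge1$ be an integer, and define
\[
G(x)=\frac1N\sum_{\tau=N}^{2N-1}\E\bigl[g(x\oplus W_\tau)\bigr].
\]
Then $\E\bigl[(G(x\oplus W_m)-G(x))^2\bigr]\le 2m/N$ for every $x$ and every $m\ge0$.
\end{lemma}

\begin{proof}
We may assume that $1\le m<N$, since the other cases are trivial. Fix $\tau\in[N,2N)$ and let $h_\tau(z)=\E[g(x\oplus z\oplus W_\tau)]$. Put $k=\lfloor\tau/m\rfloor+1\ge N/m$. Write $W_{\tau+m}$ as the XOR of independent copies $Z_1,\ldots,Z_k$ of $W_m$ and an independent copy of $W_{\tau+m-km}$.

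Let $Y=g(x\oplus W_{\tau+m})$, so that $\E[Y\mid Z_i]=h_\tau(Z_i)$. The variables $h_\tau(Z_i)-\E[Y]$ are the projections of $Y$ onto mutually orthogonal subspaces, namely the mean-zero functions of each $Z_i$. By Bessel's inequality,
\[
k\cdot\Var\bigl(h_\tau(W_m)\bigr)\le\Var(Y)\le 1/4 .
\]
Since $G(x\oplus z)$ is the average of $h_\tau(z)$ over $\tau$, convexity gives $\Var(G(x\oplus W_m))\le m/(4N)$.

The mean of $G(x\oplus W_m)$ is the same average as $G(x)$, with the range of $\tau$ shifted by $m$. It thus differs from $G(x)$ by at most $m/N$. The mean square is at most $m/(4N)+(m/N)^2\le 2m/N$.
\end{proof}

\section{Randomized Lower Bound}
\label{sec:randomized}

In this section, we prove Theorems~\ref{thm:main} and~\ref{thm:rand}. In Sections~\ref{sec:risk} and~\ref{sec:growth}, the protocol is deterministic and has $R$ rounds.

\subsection{Bounding the Change in Risk}
\label{sec:risk}

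\begin{definition}[Risk]
For integers $\kappa,N\ge1$, the \defn{risk} of $x$ in round $t$, with threshold $\kappa$ and scale $N$, is
\[
\Phi(x;t,\kappa,N)=\frac1N\sum_{\tau=N}^{2N-1}\Pr\bigl[\ell_t(x\oplus W_\tau)>\kappa\bigr].
\]
\end{definition}

Let $\kappa_1,\ldots,\kappa_R$ and $N_1,\ldots,N_R$ be positive integers, and define
\[
c_t=2^{10}\kappa_t,\qquad S_0=n,\qquad S_t=N_t/c_t .
\]
We call these parameters \defn{admissible} if $N_t\le S_{t-1}/c_t$ for all $1\le t\le R$. Fix admissible parameters, and abbreviate $\Phi_t(x)=\Phi(x;t,\kappa_t,N_t)$.

\begin{definition}[Calm inputs]
An input $x$ is \defn{$t$-calm} if
\[
\Phi_j(x)\le\frac34+\frac{2^{j-t}}8\qquad\text{for all }1\le j\le t.
\]
\end{definition}

Every input is $0$-calm. For $t\ge1$, a $t$-calm input $x$ is also $(t-1)$-calm, and it has $\Phi_t(x)\le7/8$.

\begin{lemma}
\label{lem:calm}
If $t\ge1$ and $x$ is $t$-calm, then for every $m\ge0$,
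\[
\Pr\bigl[x\oplus W_m\text{ is not }(t-1)\text{-calm}\bigr]\le m/S_{t-1}.
\]
\end{lemma}

\begin{proof}
Assume $t\ge2$, since otherwise the probability is zero. The event requires that $\Phi_j(x\oplus W_m)-\Phi_j(x)>2^{j-t}/8$ for some $j\le t-1$. By Lemma~\ref{lem:smoothing} and Markov's inequality, this has probability at most $128\cdot4^{t-j}m/N_j$ for a given $j$. Admissibility gives $N_{j+1}\le N_j/8$, so the sum over $j$ is at most
\[
\frac{128\,m}{N_{t-1}}\sum_{d\ge0}\frac{4^{d+1}}{8^d}=\frac{2^{10}\,m}{N_{t-1}}\le\frac m{S_{t-1}}.\qedhere
\]
\end{proof}

\subsection{Bounding the Growth of Sensitivity}
\label{sec:growth}

The following lemma is the core of the paper.

\begin{lemma}[Growth]
\label{lem:growth}
Let $0\le t\le R$ and let $x$ be $t$-calm. Then for every node $v$ and every $m\ge0$,
\[
\Pr\bigl[\sigma_t(v,x\oplus W_m)\ne\sigma_t(v,x)\bigr]\le m/S_t .
\]
\end{lemma}

\begin{proof}
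We use induction on $t$. An initial state depends on at most one bit, and $W_m$ changes that bit with probability at most $m/n$. This proves the case $t=0$.

Now let $t\ge1$, write $\kappa=\kappa_t$, and fix $x$, $v$, and $m\ge1$. By induction and admissibility, every $(t-1)$-calm input $x'$ and every node $w$ satisfy
\begin{equation}
\label{eq:stable}
\Pr\bigl[\sigma_{t-1}(w,x'\oplus W_\tau)\ne\sigma_{t-1}(w,x')\bigr]\le\frac{2N_t}{S_{t-1}}\le\frac1{2^9\kappa}
\qquad\text{for all }0\le\tau<2N_t .
\end{equation}
We first bound the number of sources that $v$ already has, and then the probability that it gains a new one.

\begin{claim}
\label{clm:old}
On input $x$, node $v$ has at most $\kappa$ sources in round $t$.
\end{claim}

\begin{proof}
Suppose not, and select $\kappa+1$ of its sources: first the pulled nodes, in the order in which they are pulled, and then pushers if more are needed. Consider any input on which $v$ and the selected nodes have the same states after round $t-1$ as they do on $x$. On that input, all selected nodes are again sources of $v$. By~\eqref{eq:stable}, for each $\tau<2N_t$, the input $x\oplus W_\tau$ has this property with probability at least $1-(\kappa+2)/(2^9\kappa)>7/8$. Thus $\Phi_t(x)>7/8$, a contradiction.
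\end{proof}

Call $z\in\{0,1\}^n$ \defn{useful} if $x\oplus z$ is $(t-1)$-calm, and some node pushes to $v$ in round $t$ on input $x\oplus z$ but not on input $x$. For each useful $z$, fix one such node $w(z)$. Let $\alpha$ be the probability that $W_m$ is useful.

\begin{claim}
\label{clm:new}
$\alpha\le m/(2S_t)$.
\end{claim}

\begin{proof}
Suppose that $\alpha>m/(2S_t)$. Then $m<2S_t\le N_t$, so $L=\lfloor N_t/m\rfloor$ is at least $N_t/(2m)$. Consequently,
\[
\mu:=L\alpha>\frac{N_t}{4S_t}=256\kappa .
\]
Fix $\tau\in[N_t,2N_t)$. Let $Z_1,\ldots,Z_L$ be independent copies of $W_m$, let $Z'$ be an independent copy of $W_{\tau-Lm}$, and put
\[
y=x\oplus Z_1\oplus\cdots\oplus Z_L\oplus Z'.
\]
Then $y$ is distributed as $x\oplus W_\tau$. Call an index $i$ useful if $Z_i$ is useful. Call a useful index $i$ \defn{spoiled} if one of the following holds:
\begin{enumerate}
\item[(a)] the node $w(Z_i)$ has different states after round $t-1$ on the inputs $y$ and $x\oplus Z_i$;
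\item[(b)] $w(Z_j)=w(Z_i)$ for some useful index $j\ne i$.
\end{enumerate}

Condition on $Z_i=z$ for a useful $z$, and let $w=w(z)$. The input $x\oplus z$ is $(t-1)$-calm, and $y$ is obtained from it by applying an independent copy of $W_{\tau-m}$. So by~\eqref{eq:stable}, event (a) has probability at most $2^{-9}$.

For (b), suppose that $j\ne i$ is useful and $w(Z_j)=w$. Then $w$ pushes to $v$ on $x\oplus Z_j$ but not on $x$, so $\sigma_{t-1}(w,x\oplus Z_j)\ne\sigma_{t-1}(w,x)$. By the induction hypothesis at $x$, this has probability at most $m/S_{t-1}$ for each $j$. Hence (b) has probability at most $Lm/S_{t-1}\le N_t/S_{t-1}\le2^{-10}$.

The expected number of spoiled indices is therefore at most $\mu/256$. By Markov's inequality, there are at least $\mu/4$ of them with probability at most $1/64$. The number of useful indices is binomial with mean $\mu$. By Chebyshev's inequality, it is below $\mu/2$ with probability at most $4/\mu<1/64$.

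So with probability at least $31/32$, more than $\mu/4>\kappa$ indices are useful and not spoiled. The nodes $w(Z_i)$ for these indices are distinct, and they all push to $v$ in round $t$ on input $y$. This holds for every $\tau\in[N_t,2N_t)$, so $\Phi_t(x)\ge31/32$, a contradiction.
\end{proof}

To complete the induction, compare the runs on $x$ and on $x\oplus W_m$. Suppose that $v$ and all its round-$t$ sources on $x$ have the same states after round $t-1$ in both runs, and that no new node pushes to $v$. Then $v$ has the same state after round $t$ in both runs. So its state can change only in the following cases.
\begin{itemize}
\item Node $v$ or one of its sources on $x$ has a different state after round $t-1$. By Claim~\ref{clm:old} and induction, this has probability at most $(\kappa+1)m/S_{t-1}$.
\item The input $x\oplus W_m$ is not $(t-1)$-calm. By Lemma~\ref{lem:calm}, this has probability at most $m/S_{t-1}$.
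\item The vector $W_m$ is useful. By Claim~\ref{clm:new}, this has probability at most $m/(2S_t)$.
\end{itemize}
Since $S_t\le S_{t-1}/c_t^2$, the three bounds sum to at most $m/S_t$.
\end{proof}

Taking $m=1$ gives the form in which we use the lemma.

\begin{corollary}
\label{cor:sensitivity}
If the parameters are admissible and $\Phi_t(x)\le3/4$ for all $1\le t\le R$, then every function $\sigma_R(v,\cdot)$ is sensitive at $x$ to at most $n/S_R$ single bits.
\end{corollary}

\begin{corollary}
\label{cor:allscales}
Let $\kappa_1,\ldots,\kappa_R$ be positive integers such that $\Phi(x;t,\kappa_t,N)\le3/4$ for all $1\le t\le R$ and all $N\ge1$. Then every function $\sigma_R(v,\cdot)$ is sensitive at $x$ to at most $\prod_{t=1}^R(2^{21}\kappa_t^2)$ single bits.
\end{corollary}

\begin{proof}
The product equals $\prod_t 2c_t^2$, and we may assume that it is less than $n$. Choose $N_t=\lfloor S_{t-1}/c_t\rfloor$ for $t=1,\ldots,R$ in turn. Inductively $S_{t-1}\ge n/\prod_{j<t}2c_j^2>c_t$, so $N_t\ge1$ and $S_t\ge S_{t-1}/(2c_t^2)$. These parameters are admissible, and Corollary~\ref{cor:sensitivity} gives the bound.
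\end{proof}

\subsection{Putting the Pieces Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:restriction}, assume that $f$ is sensitive at $\mathbf0$ to each of its $n=\bs(f)$ variables. Consider the $K=\lfloor\log n\rfloor+1$ scales $N\in\{1,2,4,\ldots,2^{K-1}\}$. For coins $\rho$, call a scale $N$ \defn{safe} if
\[
\frac1N\sum_{\tau=N}^{2N-1}\Pr\Bigl[\max_t\ell_t(W_\tau)>\kappa\ \Bigm|\ \rho\Bigr]\le\frac34 .
\]
The left side has expectation at most $1/4$ over $\rho$, so each scale is unsafe with probability at most $1/3$.

Let $u(\rho)$ be the fraction of scales that are unsafe, and let $a(\rho)$ be the fraction of bits to which the output is sensitive at $\mathbf0$. For each unit vector, the protocol is correct both on that vector and on $\mathbf0$ with probability at least $1/2$. Hence $\E[a-u]\ge1/2-1/3=1/6$. Fix coins with $a-u\ge1/6$. Then $a\ge1/6$, and there are $J\ge K/6$ safe scales, which we list as $M_1>M_2>\cdots>M_J$.

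Let $c=2^{10}\kappa$ and $d=\lceil2\log c\rceil\le21+2\log\kappa$. The scales are distinct powers of two, so $M_{i+d}\le M_i/c^2$. Suppose that $J>(R+1)d$, and set
\[
\kappa_t=\kappa,\qquad N_t=M_{td+1}\qquad(1\le t\le R).
\]
These parameters are admissible, since $N_1\le n/c^2$ and $N_t\le N_{t-1}/c^2=S_{t-1}/c$ for $t\ge2$. Each $N_t$ is safe, so $\Phi_t(\mathbf0)\le3/4$. Also, $N_R\ge c^2M_{(R+1)d+1}\ge c^2$, so $S_R\ge c$. Corollary~\ref{cor:sensitivity} now gives $a\le1/c<1/6$, a contradiction.

Therefore $(R+1)d\ge J\ge(\log n)/6$, as required.
\end{proof}

The matching upper bound for OR is due to~\cite{GMR98}. For completeness, we include a short proof. The algorithm is a \emph{back-on} rule like that of~\cite{BBF26}, with a larger growth factor.

\begin{proposition}[\cite{GMR98}]
\label{prop:upper}
Leader election has a zero-error CRQW algorithm with $n$ processors and expected time $O(\log n/\log\log n)$.
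\end{proposition}

\begin{proof}
Let $\beta=\max\{2,\lceil\sqrt{\log n}\rceil\}$, and use an output cell that initially holds $0$. Each processor reads its own bit and then runs iterations $i=0,1,\ldots,\lceil\log_\beta n\rceil$. In iteration $i$, it reads the output cell and halts if the cell is nonzero. Otherwise, if its bit is set, it writes its index with probability $p_i=\min\{1,\beta^i/n\}$. The last iteration has $p_i=1$, so the output is always correct.

Suppose that $k\ge1$ bits are set, and let $\mu_i=kp_i$. Then $\mu_0\le1$ and $\mu_i\le\beta\mu_{i-1}$. Iteration $i\ge1$ is reached without an earlier write with probability at most $e^{-\mu_{i-1}}$. The expected number of writes is thus at most
\[
1+\beta\sum_{i=1}^{\lceil\log_\beta n\rceil}\mu_{i-1}e^{-\mu_{i-1}}=O(\beta),
\]
because the values $\mu_{i-1}$ in the sum form a geometric sequence with ratio at least $2$. So the expected time is $O(\log_\beta n+\beta)$.
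\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Suppose that the expected time is at most $T$ on every input, where $T\ge1$. Let $k$ be an odd constant such that the majority of $k$ independent runs is wrong with probability at most $1/8$, and let $T'=\lceil8kT\rceil$.

Run $k$ independent copies of the $2T'$-round protocol from Lemma~\ref{lem:simulation} on disjoint sets of nodes. In one more round, a new node pulls their outputs and takes the majority. By Markov's inequality and a union bound, all $k$ simulated runs take time at most $T'$ with probability at least $7/8$. So with probability at least $3/4$, the load is at most $T'$ in every round and the output is correct.

Theorem~\ref{thm:main} gives $T'\log T'=\Omega(\log b)$, and hence $T=\Omega(\log b/\log\log b)$. The output of leader election determines the OR, so the lower bound applies to both problems. Proposition~\ref{prop:upper} matches it.
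\end{proof}

\section{Deterministic Lower Bound}
\label{sec:deterministic}

In this section, we prove Theorem~\ref{thm:det}. We use Nisan's bound on certificates~\cite{Nis91}: for every total Boolean function $g$ and every input $x$, there is a set of at most $\bs(g)^2$ positions such that $g$ is constant on the inputs that agree with $x$ in those positions.

\begin{lemma}
\label{lem:det}
Let $T\ge1$ be an integer. Suppose that a deterministic protocol computes $f$ in $R\le T$ rounds, and that $\sum_t\ell_t(x)\le T$ for every input $x$. Then $\bs(f)\le2^{O(T)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:restriction}, assume that $f$ is sensitive at $\mathbf0$ to each of its $n=\bs(f)$ variables. Define
\[
\Lambda=2^{23T},\qquad w=(T+1)\Lambda^2,\qquad M=2T^2w,\qquad h=Mw .
\]
We suppose that $n>T^2h+\Lambda$ and derive a contradiction. For a set $F$ of positions, let $\kappa_t(F)$ be the largest value of $\ell_t(x)$ over the inputs $x$ whose ones all lie in $F$.

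\begin{claim}
\label{clm:robust}
There is a set $F$ with $|F|>\Lambda$ such that $\kappa_t(F\setminus H)=\kappa_t(F)$ for every round $t$ and every set $H$ of at most $h$ positions.
\end{claim}

\begin{proof}
Start with all $n$ positions. As long as some $t$ and $H$ violate the equality, remove $H$ from $F$. The nonnegative integer $\sum_t\kappa_t(F)$ is initially at most $T^2$, and each removal decreases it. So at most $T^2h$ positions are removed.
\end{proof}

Fix this set $F$ and write $\kappa_t=\kappa_t(F)$. From now on, all inputs are zero outside $F$, and we regard states as functions on $\{0,1\}^F$.

\begin{claim}
\label{clm:certificate}
Suppose that $0\le j\le R$ and $\kappa_1+\cdots+\kappa_j\le T$. Then every function $\sigma_j(v,\cdot)$ has block sensitivity at most $\Lambda$. Moreover, its value on any given input is forced by at most $\Lambda^2$ bits of that input.
\end{claim}

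\begin{proof}
Take any input and any family of disjoint sets to which $\sigma_j(v,\cdot)$ is sensitive there. Apply Lemma~\ref{lem:restriction} to these sets and the first $j$ rounds. With thresholds $\max\{1,\kappa_t\}\le2^{\kappa_t}$, all risks of the resulting protocol are zero. By Corollary~\ref{cor:allscales}, the family has at most $2^{21T}\cdot4^T=\Lambda$ members. For the second statement, apply Nisan's bound to the indicator that $\sigma_j(v,\cdot)$ takes the given value. This indicator also has block sensitivity at most $\Lambda$.
\end{proof}

The output is sensitive at $\mathbf0$ to $|F|>\Lambda$ bits, so Claim~\ref{clm:certificate} implies that $\kappa_1+\cdots+\kappa_R>T$. Let $r$ be the smallest index with $\kappa_1+\cdots+\kappa_r>T$. We construct one input that attains all of $\kappa_1,\ldots,\kappa_r$.

A \defn{witness} for round $t\le r$ is a pair $(P,Q)$ of disjoint subsets of $F$, with $|P|+|Q|\le w$, such that every input that is one on $P$ and zero on $Q$ has load at least $\kappa_t$ in round $t$. Every input $x$ with $\ell_t(x)=\kappa_t$ agrees with some witness. To see this, take a node with $\kappa_t$ sources. By Claim~\ref{clm:certificate} with $j=t-1$, at most $(\kappa_t+1)\Lambda^2\le w$ bits of $x$ force the states of this node and of its sources after round $t-1$. These states in turn force all those sources to be present in round $t$.

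Each round $t\le r$ has a list of $M$ witnesses whose sets $P$ are pairwise disjoint. Indeed, given a shorter list, let $H$ be the union of its sets $P$, so that $|H|\le h$. By Claim~\ref{clm:robust}, some input with no ones in $H$ has load $\kappa_t$ in round $t$. A witness that agrees with this input extends the list.

Now choose a witness $(P_t,Q_t)$ uniformly from the list for each round $t\le r$, independently. For $s\ne t$, the set $Q_s$ meets at most $w$ of the $M$ candidates for $P_t$. By a union bound, with probability at least $1-T^2w/M=1/2$, no $P_t$ meets any $Q_s$. In that case, the input whose ones are $P_1\cup\cdots\cup P_r$ agrees with all $r$ witnesses. Its total load is at least $\kappa_1+\cdots+\kappa_r>T$, a contradiction.

Hence $n\le T^2h+\Lambda=2^{O(T)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
By Lemma~\ref{lem:simulation}, an algorithm with worst-case time $T$ yields a protocol with $2T$ rounds and total load at most $2T$ on every input. Lemma~\ref{lem:det} gives $T=\Omega(\log\bs(f))$. A binary tree solves OR and leader election in time $O(\log n)$ without concurrent reads or writes.
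\end{proof}

\section{Parity}
\label{sec:parity}

The algorithm of Proposition~\ref{prop:upper} is fast because each input causes contention in only one step, although every step has contention on some input. For parity, we can rule this out by starting from a uniformly random input, whose distribution is unchanged by random flips.

We use Hopf's maximal ergodic inequality (see~\cite{Gar65}), applied to the random walk on the cube. For $g:\{0,1\}^n\to[0,\infty)$, define
\[
g^*(x)=\sup_{N\ge1}\frac1N\sum_{\tau=0}^{N-1}\E\bigl[g(x\oplus W_\tau)\bigr].
\]
The inequality states that $\Pr[g^*(x)>\lambda]\le\E[g(x)]/\lambda$ for uniformly random $x$ and every $\lambda>0$.

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
Suppose that the expected time is at most $T$ on every input, where $T\ge1$. Lemma~\ref{lem:simulation} gives a protocol with $R=2\lceil24T\rceil$ rounds and error probability at most $1/3+1/24=3/8$. Choose its coins $\rho$ at random and an input $x$ uniformly, and let $\lambda_t=\E[\ell_t(x)]$. Then $\sum_t\lambda_t\le2T$.

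Let $a$ be the fraction of bits to which the output is sensitive at $x$. Flipping any bit changes the parity, so $\E[a]\ge1-2\cdot3/8=1/4$. It follows that $\Pr[a\ge1/8]\ge1/8$.

For the deterministic protocol given by $\rho$, set $\kappa_t=\lfloor3\ell_t^*(x)\rfloor+1$. By Markov's inequality, for every $N\ge1$,
\[
\Phi(x;t,\kappa_t,N)\le\frac1{\kappa_t N}\sum_{\tau=0}^{2N-1}\E\bigl[\ell_t(x\oplus W_\tau)\bigm|\rho,x\bigr]\le\frac{2\ell_t^*(x)}{\kappa_t}\le\frac23 .
\]
So Corollary~\ref{cor:allscales} gives $an\le\prod_t(2^{21}\kappa_t^2)$.

It remains to bound the thresholds. Apply the maximal inequality for each $\rho$ and then average over $\rho$. For every $y\ge1$, this gives
\[
\Pr[\log\kappa_t>y]\le\frac{3\lambda_t}{2^y-1}\le6\lambda_t2^{-y}.
\]
Integrating over $y$, we get $\E[\log\kappa_t]\le1+5\lambda_t$. Hence $\sum_t\log\kappa_t\le9(R+10T)$ with probability at least $8/9$. Since $8/9+1/8>1$, some pair $(\rho,x)$ satisfies both this bound and $a\ge1/8$. For that pair,
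\[
n/8\le2^{21R+18(R+10T)}=2^{O(T)}.\qedhere
\]
\end{proof}

\section{Applications}
\label{sec:applications}

In the MPC model, each machine starts with at most $s$ input bits, and may receive at most $s$ bits per round. In the adaptive MPC model, as formalized in~\cite{CMT20}, machines communicate through a key--value store. In each round, a machine makes at most $s$ adaptive queries to the store, and at most $s$ values are written under each key. We call $s$ the \defn{capacity} in both models.

\begin{corollary}
\label{cor:mpc}
Consider a randomized MPC or adaptive MPC algorithm with any number of machines. Suppose that on every input, with probability at least $3/4$, it stays within capacity $s\ge2$ and outputs the value of a nonconstant function $f$. Then it uses $\Omega(\log_s\bs(f))-O(1)$ rounds.
\end{corollary}

\begin{proof}
For MPC, use one node for each input bit and one for each machine. The machines first pull their input bits, and then simulate each MPC round by pushing. For adaptive MPC, also use a node for each key of each round. A round is then simulated by a round of pulls followed by a round of pushes. In both cases, a run that stays within capacity has load at most $s$, and we may define the behavior of nodes after an overflow arbitrarily. Now apply Theorem~\ref{thm:main}.
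\end{proof}

This gives $\Omega(\log_s n)$ rounds for OR. It gives the same bound for connectivity of an $n$-vertex graph presented by its adjacency matrix: at a graph consisting of two balanced cliques, connectivity is sensitive to $\lfloor n^2/4\rfloor$ bits. Similarly, taking $\kappa=1$ in Theorem~\ref{thm:main} extends the $\Omega(\log n)$ bound for OR on exclusive-write PRAMs to algorithms whose writes are exclusive only with good probability.

For $\kappa\ge2$, Theorem~\ref{thm:main} is tight up to constant factors and additive constants for every $f$, by Nisan's construction~\cite{Nis91}. Take a decision tree for $f$ of depth $D\le\bs(f)^3$, which exists by~\cite{BBC01}. For each accepting leaf, a $\kappa$-ary tree of nodes checks whether the input follows the path to that leaf. At most one check succeeds, and only its root pushes to the output node. This takes $O(1+\log_\kappa D)$ rounds with load at most $\kappa$.

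\section{Related Work}
\label{sec:related}

\subsection{Bounds That Hold in Every Run}

Tracking the sensitivity of processors and cells round by round is the method of Cook, Dwork, and Reischuk~\cite{CDR86}. Lemma~\ref{lem:growth} follows their outline, separating changes in existing sources from the arrival of new writers. Dietzfelbinger, Kuty{\l}owski, and Reischuk~\cite{DKR94} obtained sharper bounds from polynomial degree, and extended them to randomized algorithms and to machines that allow a fixed number of writers per cell. MacKenzie~\cite{Mac95} improved the randomized exclusive-write bounds for several functions, including OR.

Roughgarden, Vassilvitskii, and Wang~\cite{RVW18} used polynomial degree to prove $\Omega(\log_s n)$ bounds for MPC. Charikar, Ma, and Tan~\cite{CMT20} extended them to adaptive MPC and to promise problems. Their model explicitly bounds the number of values under a key even on inputs outside the promise.

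The degree argument needs the load bound on all inputs once the coins are fixed. Without it, one can only expect a random polynomial that agrees with $f$ at each input with good probability. OR has such polynomials of polylogarithmic degree~\cite{BRS91,Tar93}, which explains why we need a different method.

\subsection{Accounting for Contention}

The work closest to ours is~\cite{GMR98,MR98}. Besides the bounds in Table~\ref{tab:results}, MacKenzie and Ramachandran treat deterministic parity, approximate compaction, and the BSP model. The idea of fixing input bits to force a round to attain its worst-case contention appears in their treatment of parity. For OR, fixing a one may reveal the answer, and so Section~\ref{sec:deterministic} fixes only zeros until the last step.

Bender et al.~\cite{BBF26} study concurrent registers under queued writes. They prove that an implementation for $P$ processes with $M$ cells and high-probability latency $L$ has expected latency $\Omega(\log_{ML}P)$. Claim~\ref{clm:new} adapts their argument that the tendency to write cannot jump. Two other ingredients are also standard. Adding independent batches of random changes is known as \emph{sprinkling} in the theory of random graphs, and choosing an input at a random scale is familiar from lower bounds for contention resolution~\cite{Wil86}.

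\section{Conclusion and Future Directions}
\label{sec:conclusion}

With queued writes, OR and leader election take time $\Theta(\log n)$ deterministically and $\Theta(\log n/\log\log n)$ with randomization. Back-on is therefore an optimal randomized strategy for these problems, however many processors and cells are available. Some related questions remain open.
\begin{itemize}
\item When reads are also queued, our randomized lower bound for OR is $\Omega(\log n/\log\log n)$. The algorithm of Proposition~\ref{prop:upper} relies on concurrent reads, and we do not know whether $o(\log n)$ time is possible without them.
\item Our proofs use the load guarantee on inputs at many distances from a base input. They do not apply directly to promise problems such as linear compaction.
\item For which Boolean functions, besides OR and its close relatives, does randomization save a factor of $\log\log n$?
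\end{itemize}

\end{document}
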